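\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\dv}{\operatorname{div}}

\begin{document}
\title[A short proof of the equivalence theorem of Minkowski spaces]
{A short proof of the equivalence theorem of Minkowski spaces and of its
application in Finsler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ming Li proved that a norm preserving diffeomorphism of Minkowski spaces is
linear if it preserves the fundamental form and the Cartan form. We prove this
theorem by one application of the Euclidean divergence theorem. The same lemma
shows directly that a Landsberg manifold with zero mean Berwald curvature is a
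Berwald manifold.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(V,F)$ be a Minkowski space, that is, a finite dimensional real vector
space with a smooth strongly convex norm, not necessarily reversible. The
Hessian $g$ of $E=\frac12F^2$ is a Riemannian metric on $V_0=V\setminus\{0\}$.
It determines the fundamental form $\hat g=F^{-2}g$ and the Cartan form
$\eta=d\log\sqrt{\det g}$. The main theorem of Li's paper \cite{Li} says that
these two tensors detect linear equivalence.

\begin{theo}\label{T1}
Let $(V,F)$ and $(V',F')$ be Minkowski spaces of dimension $n\ge2$. Suppose that
$f:V\to V'$ is smooth on $V_0$ and $F'\circ f=F$. Then $f$ is a linear
isomorphism if and only if
\[
f^*\hat g'=\hat g\quad\text{and}\quad f^*\eta'=\eta.
\]
\end{theo}

In \cite{Li} it is also assumed that $n>2$ and that $f$ is a positively
homogeneous diffeomorphism on $V_0$. We will not need these assumptions. For the
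planar case, see also \cite[Proposition 4.4.1]{BCS}.

We know of two earlier proofs. Following Laugwitz \cite{Laugwitz}, Li translates
the hypotheses into the centroaffine geometry of the indicatrix. The conclusion
is then Schneider's uniqueness theorem for hyperovaloids
\cite[Satz 4.2]{Schneider}, which carries the difficulty. A second proof is due
to Crampin \cite{Crampin}, whose paper establishes a global result on Minkowski
norms equivalent to a special case of \cite[Satz 3.1]{Schneider}. Our description
of \cite{Crampin,Schneider} relies on the accounts in \cite[Section 1.4]{FHL}
and \cite{Li}.

The simplification here comes from the choice of unknown. We study the columns
$X$ of the \emph{inverse} Jacobian matrix of $f$. The two hypotheses turn at once
into the first order equations $dE\circ DX=0$ and $\dv X=0$. The vector field
$DX\cdot X$ is then tangent to the level sets of $F$ and has divergence
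$|DX|_g^2$, so $DX=0$. This argument uses no connection, curvature, cubic form
or elliptic operator, and it quotes only the divergence theorem in
$\mathbb R^n$. It is a flat instance of Bochner's method. Its relation to work
of Hilbert, Shenfeld--van Handel and Milman is explained in Remark \ref{R1}.

We next turn to a Finsler manifold $(M,F)$ of dimension $n\ge2$. Each tangent
space has its own $\hat g$ and $\eta$, and the Cartan forms fit together into a
one form $\eta$ on the slit tangent bundle, called the Cartan-type form. For
$n>2$, Li deduced the following three results from Theorem \ref{T1} by
calculations with the Chern connection.

\begin{theo}\label{T2}
The parallel transports of $(M,F)$ all preserve $\hat g$ and $\eta$ exactly when
$(M,F)$ is a Berwald manifold.
\end{theo}

\begin{theo}\label{T3}
The following conditions on $(M,F)$ are equivalent:
\begin{enumerate}
\item it is Landsberg, and its $S$-curvature vanishes for some volume element;
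\item it is Landsberg, and $\eta$ is exact;
\item it is Landsberg, and $\eta$ is closed;
\item it is Berwald.
\end{enumerate}
\end{theo}

The last one answered a question of Shen \cite[p.~322]{Shen}.

\begin{theo}\label{T4}
If the Landsberg curvature and the mean Berwald curvature of $(M,F)$ both vanish,
then $(M,F)$ is a Berwald manifold.
\end{theo}

We prove these results as well. Theorem \ref{T4} no longer needs parallel
transport, because its two hypotheses are precisely the two equations above,
with $X$ a second fibre derivative of the spray coefficients. The sharper version
due to Crampin \cite{Crampin} and Li--Zhang \cite{LZ}, which is used in the recent
rigidity theorems of Li and Liu \cite{LL}, is recovered in Remark \ref{R2}.

There are four sections. Section 1 recalls the definitions, and Section 2 is the
whole proof of Theorem \ref{T1}. Section 3 collects the formulas from Finsler
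geometry that are used in Section 4 to prove Theorems \ref{T2}--\ref{T4}.

Indices range from $1$ to $n$, and repeated indices are summed. Lower indices on
a function, or on a component of a vector field or of the spray, denote partial
derivatives in the linear coordinates $y^i$. Thus $E_i=\partial E/\partial y^i$
and $X^i_j=\partial X^i/\partial y^j$. We write $DX=(X^i_j)$ and
$\dv X=X^i_i$.

\section{Review of Minkowski norms}

Fix linear coordinates $y^1,\dots,y^n$ on a real vector space $V$, where $n\ge2$.

\begin{definition}
A continuous function $F:V\to[0,\infty)$ is a Minkowski norm if it is positively
homogeneous of degree one and smooth on $V_0$, and the matrix $g_{ij}=E_{ij}$,
where $E=\frac12F^2$, is positive definite on $V_0$. We put
\[
g=g_{ij}\,dy^i\otimes dy^j,\qquad \hat g=F^{-2}g,\qquad
\eta=d\log\sqrt{\det(g_{ij})}.
\]
\end{definition}

These tensors do not depend on the linear coordinates. Euler's identity gives
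$E_iy^i=F^2=g_{ij}y^iy^j>0$ on $V_0$. Hence for $0<r<R$ the shell
$\{r\le F\le R\}$ is a compact domain with smooth boundary. The shells cover
$V_0$, which is connected.

\section{The equivalence theorem of Minkowski spaces}

\subsection{Constant vector fields}

\begin{lem}\label{L1}
Let $(V,F)$ be a Minkowski space. A smooth vector field $X$ on $V_0$ is constant
if
\begin{equation}\label{key}
E_iX^i_j=0\quad(j=1,\dots,n)\qquad\text{and}\qquad X^i_i=0.
\end{equation}
\end{lem}

\begin{proof}
Differentiating the first equation with respect to $y^k$ gives
\[
g_{ki}X^i_j=-E_iX^i_{jk}.
\]
The right side is symmetric in $j$ and $k$, so at each point $DX$ is self-adjoint
for the inner product $g$. Therefore $\tr\big((DX)^2\big)\ge0$, with equality
only where $DX=0$.

Put $Z^i=X^i_jX^j$. By \eqref{key},
\[
E_iZ^i=0,\qquad \dv Z=X^i_{ij}X^j+X^i_jX^j_i=\tr\big((DX)^2\big).
\]
The first identity says that $Z$ is tangent to the boundary of every shell. The
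divergence theorem now gives
\[
\int_{r\le F\le R}\tr\big((DX)^2\big)\,dy^1\cdots dy^n=0.
\]
Thus $DX=0$ on every shell, and $X$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
If $f$ is a linear isomorphism, choose bases that correspond under $f$. Then $F$
and $F'$ are the same function of the coordinates, so their tensors agree.

Conversely, assume that $f^*\hat g'=\hat g$ and $f^*\eta'=\eta$. As $f$ preserves
the norms, $f^*E'=E$ and $f^*g'=g$. Taking determinants in linear coordinates, we
get $\det g=(\det Df)^2\,(\det g')\circ f$. Hence $Df$ is invertible and
\[
d\log|\det Df|=\eta-f^*\eta'=0.
\]
So $f$ pulls the coordinate volume form of $V'$ back to a constant multiple of
that of $V$.

Regard $b\in V'$ as a constant vector field. It satisfies
\[
\dv b=0,\qquad d(bE')=g'(b,\cdot\,),
\]
the second equation being the definition of $g'$. Since $f$ preserves the energy,
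the metric and, up to a constant, the volume form, the pull-back
$X=(Df)^{-1}b$ satisfies
\[
\dv X=0,\qquad d(XE)=g(X,\cdot\,).
\]
The product rule gives $d(XE)=g(X,\cdot\,)+E_iX^i_j\,dy^j$, so these are the
equations \eqref{key}.

By Lemma \ref{L1}, $(Df)^{-1}b$ is constant for every $b$. Hence $Df$ is a
constant invertible matrix $A$, and $f(y)=Ay+a$ on $V_0$ for some $a\in V'$.
Letting $y\to0$ in $F'(Ay+a)=F(y)$ gives $a=0$. Finally $F'(f(0))=0$, so $f=A$ on
all of $V$.
\end{proof}

\begin{remark}\label{R1}
The ingredients of Lemma \ref{L1} are classical. The identity
$\dv(DX\cdot X)=X(\dv X)+\tr\big((DX)^2\big)$ is the flat case of the formula of
Bochner and Yano \cite{YB}. The differentiation that makes $DX$ self-adjoint is
the usual proof that the Berwald curvature of a Landsberg metric is totally
symmetric (cf.\ \cite[Section 2]{LL}).

The lemma itself is a Legendre dual form of a known fact: \emph{a smooth function
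$u$ on $V_0$ that is positively homogeneous of degree one and satisfies
$g^{ij}u_{ij}=0$ is linear.} To derive this fact from the lemma, recall that
$p_i=E_i(y)$ defines a diffeomorphism $V_0\to V^*_0$, and that the energy $E^*$ of
the dual Minkowski norm satisfies $\partial E^*/\partial p_i=y^i$
\cite[Section 14.8]{BCS}. Then
\[
y^i\frac{\partial u_i}{\partial p_j}=y^iu_{ik}g^{kj}=0,\qquad
\frac{\partial u_i}{\partial p_i}=g^{ik}u_{ik}=0,
\]
so the vector field $u_i\,\partial/\partial p_i$ on $V_0^*$ is constant.

This fact goes back to Hilbert. It describes the first nontrivial eigenspace of
the operator in his proof of the Brunn--Minkowski inequality
(cf.\ \cite[Section 4.5]{Milman}). Bochner arguments for that operator were given
by Shenfeld and van Handel \cite{SvH}, using mixed discriminants, and by Milman
\cite{Milman}, using centroaffine connections. The Euclidean Bochner formula is
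applied to related inequalities in \cite{KLR}. The contribution of the present
paper is the first order formulation \eqref{key} and the direct reduction of
Theorems \ref{T1} and \ref{T4} to it.
\end{remark}

\section{The spray and the Cartan-type one form}

\subsection{The spray and its curvatures}

A Finsler structure on a manifold $M$ is a function $F$ on $TM$ that is smooth on
the slit tangent bundle $TM_0$ and is a Minkowski norm on each fibre. In natural
coordinates $(x^i,y^i)$, the spray coefficients $G^i$ and the horizontal vector
fields $\delta_k$ are defined by
\begin{equation}\label{spray}
2g_{ki}G^i=y^j\partial_{x^j}E_k-\partial_{x^k}E,\qquad
\delta_k=\partial_{x^k}-G^i_k\,\partial_{y^i}.
\end{equation}
The $G^i$ are positively homogeneous of degree two in $y$. Contracting the first
equation with $y^k$ gives $2E_iG^i=y^j\partial_{x^j}E$. We differentiate this with
respect to $y^k$ and subtract the first equation of \eqref{spray}. The result is
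the familiar identity
\begin{equation}\label{hor}
\partial_{x^k}E=E_iG^i_k,\qquad\text{that is,}\qquad \delta_kE=0.
\end{equation}

The Berwald, mean Berwald and Landsberg curvatures are, respectively,
\[
G^i_{jkl},\qquad \tfrac12G^i_{ikl},\qquad L_{jkl}=-\tfrac12E_iG^i_{jkl}.
\]
The manifold is Berwald if the first vanishes, and Landsberg if the third
vanishes. These standard definitions are equivalent to those by the Chern
connection used in \cite{Li} (cf.\ \cite{BCS,CS,Shenbook}).

Parallel transport along a curve $\gamma$ in $M$ is defined by the equation
\begin{equation}\label{par}
\dot y^i+G^i_k(\gamma,y)\,\dot\gamma^k=0.
\end{equation}
It preserves $F$ by \eqref{hor}, and it is a diffeomorphism of the slit tangent
spaces. We extend it by sending $0$ to $0$.

\subsection{The Cartan-type form}

Let $\sigma(x)|dx^1\cdots dx^n|$ be a volume element on $M$. The distortion, the
$S$-curvature and the Cartan-type form are
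\[
\tau=\log\frac{\sqrt{\det(g_{ij})}}{\sigma},\qquad S=y^k\delta_k\tau,\qquad
\eta=d\tau-(\delta_k\tau)\,dx^k.
\]
Thus $\eta=\tau_i\,(dy^i+G^i_k\,dx^k)$ is the vertical part of $d\tau$, as in
\cite[Section 3.2]{Li}. It does not depend on $\sigma$, and it restricts to the
Cartan form on each fibre.

\begin{prop}\label{P1}
On a Landsberg manifold, $\eta=d\tau-S_k\,dx^k$ and $S_{kl}=G^i_{ikl}$.
\end{prop}

\begin{proof}
Differentiating \eqref{hor} with respect to $y^j$ and $y^l$ gives
\[
\delta_kg_{jl}=g_{il}G^i_{jk}+g_{ij}G^i_{kl}-2L_{jkl}.
\]
The last term vanishes. Contracting with $\frac12g^{jl}$, we obtain
$\delta_k\tau=G^i_{ik}-\partial_{x^k}\log\sigma$. By Euler's identity,
$S=G^i_i-y^k\partial_{x^k}\log\sigma$. Hence $S_k=\delta_k\tau$, and both formulas
follow.
\end{proof}

\section{Characterization of Berwald manifolds}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, a parallel transport preserves $\hat g$ and $\eta$ if and
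only if it is linear. The rest is Ichijy\={o}'s criterion \cite{Ichijyo}, whose
proof we recall. If all parallel transports are linear, then differentiating them
at the initial time shows, by \eqref{par}, that $G^i_k$ is linear in $y$. So
$G^i_{jkl}=0$. Conversely, if $G^i_{jkl}=0$, then $G^i_k=G^i_{jk}(x)y^j$, and
\eqref{par} is a linear equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $x\in M$ and two indices $k,l$, and put $X^i(y)=G^i_{kl}(x,y)$ on
$T_xM\setminus\{0\}$. By hypothesis,
\[
E_iX^i_j=-2L_{jkl}=0,\qquad X^i_i=G^i_{ikl}=0.
\]
Lemma \ref{L1} gives $G^i_{jkl}=X^i_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1)$\Rightarrow$(2): If $S=0$, then $\eta=d\tau$ by Proposition \ref{P1}.

(2)$\Rightarrow$(3): Exact forms are closed.

(3)$\Rightarrow$(4): By Proposition \ref{P1}, the coefficient of
$dx^k\wedge dy^l$ in $d\eta$ is $S_{kl}=G^i_{ikl}$. So the mean Berwald curvature
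vanishes, and Theorem \ref{T4} applies.

(4)$\Rightarrow$(1): This is well known (cf.\ \cite{CS}). Clearly $L_{jkl}=0$. Take
the Busemann--Hausdorff volume element, which gives the same volume to the unit
ball of every tangent space. Parallel transports are linear and norm preserving,
so they preserve both this volume element and $g$. Hence they preserve $\tau$.
Thus $\delta_k\tau=0$ and $S=0$.
\end{proof}

\begin{remark}\label{R2}
In Theorem \ref{T4}, the hypothesis on the mean Berwald curvature can be weakened
to $g^{kl}G^i_{ikl}=0$ \cite{Crampin,LZ}. Indeed, $u=G^i_i(x,\cdot\,)$ is then
positively homogeneous of degree one and satisfies $g^{kl}u_{kl}=0$. It is linear
by the fact proved in Remark \ref{R1}, so $G^i_{ikl}=0$.
\end{remark}

\end{document}
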